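\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}

\title{Oriented matroids, real codes and valid representations of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Holst, Laurent and Schrijver defined $\lambda(G)$ as the largest
dimension of a space of real vectors on the vertices of a graph $G$ in which
every nonzero vector has a nonempty connected positive support. In 1997,
Edmonds, Laurent and Schrijver replaced the space with an oriented matroid. They
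obtained a minor monotone parameter $\lambda'\geq\lambda$ and left open whether
the two parameters ever differ. We show that they do. Our examples are explicit,
and the large ones satisfy $\lambda'(G)>1.01\,\lambda(G)$. We also find
$n$-vertex graphs for which $n-\lambda(G)$ is almost twice $n-\lambda'(G)$.

In addition, we construct graphs of bounded degree with $\lambda(G)$ linear in
the number of vertices. It follows that S\'evennec's linear bound on the
dimension of a space of functions with two nodal domains on a closed surface has
the right order of magnitude.
\end{abstract}

\section{Introduction}

In 1995 van der Holst, Laurent and Schrijver~\cite{HLS95} proposed a relative of
the Colin de Verdi\`ere parameter $\mu$~\cite{CdV90} whose definition involves
no matrices. A linear subspace $X\subseteq\R^V$ is a \emph{valid representation}
of a graph $G=(V,E)$ if for every nonzero $x\in X$ the set
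$\supp_+(x):=\{v\in V\colon x_v>0\}$ is nonempty and induces a connected
subgraph. The largest dimension of a valid representation is denoted by
$\lambda(G)$. This parameter is minor monotone, and its first values have the
following meaning:
\begin{enumerate}[(i)]
\item $\lambda(G)\leq1$ exactly when $G$ is a forest;
\item $\lambda(G)\leq2$ exactly when $G$ has no $K_4$ minor; and
\item $\lambda(G)\leq3$ exactly when $G$ arises from planar graphs by taking
clique sums and subgraphs.
\end{enumerate}

Validity depends only on the sign patterns of the vectors of $X$, and these form
an oriented matroid. Accordingly, Edmonds, Laurent and Schrijver~\cite{ELS97}
defined $\lambda'(G)$ as the largest corank of an oriented matroid on $V$ in
which the positive support of every nonzero vector is nonempty and induces a
connected subgraph. Clearly $\lambda(G)\leq\lambda'(G)$. They proved that the
basic theory of $\lambda$ survives: $\lambda'$ is monotone under minors and
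clique sums, and $\lambda'(G)\leq3$ holds exactly when $\lambda(G)\leq3$. Their
work left open whether $\lambda'(G)=\lambda(G)$ for every graph; see also the
survey~\cite{Sch97}. To our knowledge, no graph separating the two parameters
has been found since.

The mere existence of nonrealizable oriented matroids does not answer the
question. A graph only forbids certain sign patterns, so an optimal real subspace
need not resemble an optimal oriented matroid at all. We show that the
parameters differ, and that they do so by a constant factor.

\begin{thm}\label{t:main}
For every integer $k\geq2$ there is an explicit graph $G_k$ on $118k$ vertices
with
\[
\lambda(G_k)\leq97k\qquad\text{and}\qquad\lambda'(G_k)\geq98k-17 .
\]
In particular, $\lambda(G_{18})<\lambda'(G_{18})$, and
$\lambda'(G_k)>1.01\,\lambda(G_k)$ for all large $k$.
\end{thm}

For dense graphs it is natural to compare codimensions instead of dimensions. On
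this scale a second, nonexplicit construction gives a much larger ratio. It also
shows that the parameters differ already for oriented matroids of rank $9$.

\begin{thm}\label{t:codim}
For every integer $m\geq5$ there is a graph $G=(V,E)$ with
\[
\lambda(G)\leq|V|-2m\qquad\text{and}\qquad\lambda'(G)\geq|V|-m-4 .
\]
\end{thm}

Our last theorem concerns the growth of $\lambda$ itself. Complete graphs have
$\lambda$ of order $|E|^{1/2}$. Pendavingh~\cite{Pen98} proved that
$\mu(G)=O(|E|^{1/2})$ for connected graphs, and he found a graph with
$\lambda>\mu$. Kalu\v{z}a and Tancer~\cite[Thm.~3]{KT22} showed that incidence
graphs of projective planes satisfy $\lambda=\Omega(|E|^{2/3})$, and hence
$\lambda=\Omega(\mu^{4/3})$. We reach the trivial upper bound $O(|E|)$.

\begin{thm}\label{t:linear}
For every sufficiently large $n$ there is a connected $10099$-regular graph $G$
on $100n$ vertices with $\lambda(G)\geq10n$. These graphs satisfy
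$\lambda(G)=\Omega(|E|)$ and $\lambda(G)=\Omega(\mu(G)^2)$.
\end{thm}

\paragraph{Nodal domains on surfaces.}
For a closed connected surface $\Sigma$, let $d(\Sigma)$ be the largest
dimension of a vector space of continuous functions on $\Sigma$ such that
$\{f>0\}$ and $\{f<0\}$ are nonempty and connected for every nonzero $f$ in the
space. By Courant's theorem, the second eigenspace of a Schr\"odinger operator is
such a space. S\'evennec~\cite{Sev02} bounded the multiplicity of the second
eigenvalue by proving that $d(\Sigma)\leq5-\chi(\Sigma)$ whenever the Euler
characteristic $\chi(\Sigma)$ is negative. Theorem~\ref{t:linear} gives a lower
bound of the same order.

\begin{cor}\label{c:surfaces}
We have $d(\Sigma)=\Theta(|\chi(\Sigma)|)$ as $\chi(\Sigma)\to-\infty$.
\end{cor}

We do not claim that our functions are eigenfunctions. What the corollary shows
is that the number of nodal domains alone cannot yield a sublinear bound on the
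multiplicity.

\paragraph{Outline of the proofs.}
The signs of the vectors in a subspace are harder to control than their
supports. For Theorems~\ref{t:main} and~\ref{t:linear} we therefore replace each
vertex with a clique and require the coordinates on each clique to sum to zero.
A clique then meets the positive support as soon as it meets the support. For
oriented matroids a lexicographic extension has the same effect
(Proposition~\ref{p:balance}). This costs one vertex per clique, which is
negligible if the cliques are large.

For Theorem~\ref{t:main}, it thus suffices to find an orientable matroid in which
every union of circuits is connected in the graph. We use the V\'amos matroid
with a few additional elements. On the real side, two sets of vertices with no
edges between them impose a rank condition on every valid representation
(Lemma~\ref{l:anticomplete}). We choose the nonedges so that these conditions
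contradict Ingleton's inequality unless the codimension is large. Related
encodings of matroids are used in network and index coding to bound the power of
linear codes~\cite{DFZ07,BKL11}.

For Theorem~\ref{t:codim}, we start with a real vector configuration whose cone
has quadratically many nonsimplicial facets. An oriented matroid may perturb
these facets independently, and there are too few real configurations to serve
all the outcomes. Independent local choices in nonsimplicial cells are a known
source of many triangulated spheres~\cite{NSW16}. The counting of real
configurations goes back to Goodman and Pollack~\cite{GP86} and
Alon~\cite{Alo86}.

For Theorem~\ref{t:linear}, we use a real version of the expander codes of
Tanner~\cite{Tan81} and of Sipser and Spielman~\cite{SS96}. The usual proof of
their minimum distance shows that each component of the support of a codeword is
large. Any two components are then joined by an edge.

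\paragraph{Organization.}
Section~\ref{s:rep} collects the tools for both kinds of representations.
Theorems~\ref{t:main} and~\ref{t:codim} are proved in Sections~\ref{s:main}
and~\ref{s:codim}, respectively. Section~\ref{s:linear} contains the proofs of
Theorem~\ref{t:linear} and Corollary~\ref{c:surfaces}.

\section{Real and combinatorial representations}\label{s:rep}

All graphs are finite and simple. A set of vertices is \emph{connected} if it is
nonempty and induces a connected subgraph. Two sets of vertices are
\emph{anticomplete} if they are disjoint and no edge joins them. For a real
vector or a sign vector $x$, we write $\supp(x)$ for the set of its nonzero
coordinates and $\supp_+(x)$ for the set of its positive coordinates.

\subsection{The rank function of a valid representation}

Let $X\subseteq\R^V$ be a subspace. For $S\subseteq V$ we put
\[
X_S:=\{x\in X\colon\supp(x)\subseteq S\}\qquad\text{and}\qquad
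r(S):=|S|-\dim X_S .
\]
Thus $r(S)$ is the dimension of the image of $\R^S$ in $\R^V/X$. In particular,
$r$ is monotone and $r(V)$ is the codimension of $X$. If $r(S)=|S|$, then
$r(S')=|S'|$ for all $S'\subseteq S$. Since $r$ is the rank function of a vector
configuration, it satisfies the following inequality. Here juxtaposition denotes
union.

\begin{thm}[Ingleton~\cite{Ing71}]\label{t:ingleton}
For all $A,B,C,D\subseteq V$,
\[
r(A)+r(B)+r(ABC)+r(ABD)+r(CD)\leq r(AB)+r(AC)+r(AD)+r(BC)+r(BD).
\]
\end{thm}

The next lemma turns nonedges into rank conditions.

\begin{lemma}\label{l:anticomplete}
Let $X$ be a valid representation of $G=(V,E)$, and let $P,Q\subseteq V$ be
anticomplete. Suppose that
\[
r(V)<|P|+|Q|-1\qquad\text{and}\qquad r(V)<r(P)+|Q| .
\]
Then $r(P)=|P|$ and $r(Q)\leq r(V)-|P|$.
\end{lemma}

\begin{proof}
Let $Y:=X_{P\cup Q}$. The first assumption gives $\dim Y\geq2$. For $x\in Y$,
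$p\in P$ and $q\in Q$ we have $x_px_q\leq0$. Indeed, otherwise the positive
support of $x$ or of $-x$ would lie in $P\cup Q$ and meet both $P$ and $Q$, so it
would be disconnected.

Regard the coordinates as linear forms on $Y$. Two nonzero linear forms whose
product is nowhere positive are proportional. Hence, if some coordinate in $P$
and some coordinate in $Q$ were both nonzero forms, then all coordinates would be
multiples of one form. This contradicts $\dim Y\geq2$. Therefore $Y=X_P$ or
$Y=X_Q$.

If $Y=X_P$, then $r(P\cup Q)=r(P)+|Q|>r(V)$, which is impossible. So $Y=X_Q$.
This gives $X_P=\{0\}$ and $|P|+r(Q)=r(P\cup Q)\leq r(V)$.
\end{proof}

\subsection{Preliminaries on oriented matroids}

We follow the book~\cite{BLSWZ}, where all facts in this subsection can be found.

\paragraph{Vectors and covectors.}
The \emph{corank} of an oriented matroid $\M$ on $V$ is $|V|$ minus its rank. It
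equals the rank of the dual $\M^*$, and the vectors of $\M$ are the covectors of
$\M^*$. Two sign vectors are \emph{conformal} if they have opposite signs in no
coordinate. Every vector is a composition of pairwise conformal circuits, and
every covector is a composition of pairwise conformal cocircuits. In particular,
the support of a vector is a union of circuits of the underlying matroid. A
vector $x$ and a covector $y$ are \emph{orthogonal}, that is, the products
$x_vy_v$ either all vanish or take both signs.

The vectors of a direct sum are the concatenations of vectors of the summands.
Loops and parallel elements can be added to an oriented matroid without changing
its rank. If $\M$ is obtained from $\widetilde\M$ by deleting elements, then
every covector of $\widetilde\M$ restricts to a covector of $\M$.

\paragraph{Lexicographic extensions.}
The following construction is due to Las Vergnas;
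see~\cite[Sec.~7.1 and~7.2]{BLSWZ}.

\begin{thm}\label{t:lex}
Let $e_1,\dots,e_s$ be distinct elements forming an independent set of an
oriented matroid $\M$, where $s\geq1$. For a cocircuit $y$ of $\M$, put
$\tau(y):=-y_{e_i}$ if $i$ is the least index with $y_{e_i}\neq0$, and put
$\tau(y):=0$ if there is no such index. Then $\M$ has an extension of the same
rank by one element such that
\begin{enumerate}[(i)]
\item $(y,\tau(y))$ is a cocircuit of the extension for every cocircuit $y$ of
$\M$, and
\item every other cocircuit of the extension has the form $(y\circ y',0)$, where
$y,y'$ are conformal cocircuits of $\M$ with $\tau(y)=-\tau(y')\neq0$.
\end{enumerate}
\end{thm}

If $e_1,\dots,e_s$ form a basis, then $\tau$ never vanishes. In this case the new
element lies in the closure of no hyperplane of $\M$.

\paragraph{Chirotopes.}
Let $\varphi$ be an alternating map from the $\rho$-tuples of distinct elements
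of a finite set to $\{+,-\}$. It is the chirotope of a uniform oriented matroid
of rank $\rho$ if and only if it satisfies the three-term Grassmann--Pl\"ucker
sign conditions~\cite[Thm.~3.6.2]{BLSWZ}. We need just two properties of these
conditions. Each of them involves only tuples containing a common set of
$\rho-2$ elements, and all of them hold for the signs of the determinants of a
real vector configuration. If $\varphi$ is such a chirotope and $F$ is a tuple of
$\rho-1$ distinct elements, then $e\mapsto\varphi(F,e)$, extended by zero on $F$,
is a cocircuit.

\subsection{Blow-ups}

\begin{defn}[Blow-up]
Let $H$ be a graph and let $\omega$ assign a positive integer to each of its
vertices. The graph $H(\omega)$ is obtained by replacing each vertex $v$ with a
clique $V_v$ of size $\omega(v)$, and joining all vertices of $V_u$ to all
vertices of $V_v$ whenever $uv$ is an edge of $H$. We denote by $\pi$ the map
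that sends the vertices of $V_v$ to $v$.
\end{defn}

\begin{obs}\label{o:blowup}
If $S$ is a set of vertices of $H(\omega)$ and $\pi(S)$ is connected in $H$, then
$S$ is connected in $H(\omega)$.\qed
\end{obs}

The hypothesis of the following proposition depends only on the underlying
matroid.

\begin{prop}\label{p:balance}
Let $\Nc$ be an oriented matroid of corank $d$ on the vertex set of $H(\omega)$.
Suppose that $\pi(\supp(x))$ is connected in $H$ for every nonzero vector $x$ of
$\Nc$. Then $\lambda'(H(\omega+1))\geq d$.
\end{prop}

\begin{proof}
Call a sign vector \emph{balanced} on a set if it either vanishes on this set or
takes both signs on it. Starting from $\Nc^*$, we process the vertices $v$ of $H$
one by one. For each $v$ we add an element $z_v$, keeping the rank equal to $d$,
so that every covector becomes balanced on $V_v\cup\{z_v\}$.

If all elements of $V_v$ are loops of the current oriented matroid, we add $z_v$
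as a loop. Otherwise we apply Theorem~\ref{t:lex} to a maximal independent subset
$\{e_1,\dots,e_s\}$ of $V_v$. Let us check that the cocircuits of the extension
are balanced on $V_v\cup\{z_v\}$.

First consider $(y,\tau(y))$. If $y$ vanishes on $e_1,\dots,e_s$, then it
vanishes on $V_v$, and $\tau(y)=0$. If it does not, then some $e_i$ and $z_v$
have opposite signs. Next consider $(y\circ y',0)$. Since
$\tau(y)=-\tau(y')\neq0$, one of $y,y'$ has a positive entry in $V_v$ and the
other has a negative entry in $V_v$. Both entries survive in $y\circ y'$, as $y$
and $y'$ are conformal. Thus all cocircuits are balanced on $V_v\cup\{z_v\}$,
and so are their conformal compositions. Later extensions preserve this property,
because covectors restrict to covectors.

Let $\M$ be the dual of the final oriented matroid. It has corank $d$, and we
regard its ground set as the vertex set of $H(\omega+1)$, with cliques
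$V_v\cup\{z_v\}$. Let $x$ be a nonzero vector of $\M$. Its restriction $x'$ to
the ground set of $\Nc$ is a vector of $\Nc$. Since $x$ is balanced on
$V_v\cup\{z_v\}$, the following are equivalent: $x$ is nonzero on this clique;
$x$ has a positive entry on it; $x'$ is nonzero on $V_v$. Hence $x'\neq0$ and
$\pi(\supp_+(x))=\pi(\supp(x'))$. By Observation~\ref{o:blowup}, the set
$\supp_+(x)$ is connected.
\end{proof}

\section{On the relation $\lambda(G)\leq\lambda'(G)$}\label{s:main}

In this section we construct the graphs $G_k$ and prove the two bounds of
Theorem~\ref{t:main}.

\paragraph{The V\'amos matroid.}
Let $A=\{a_1,a_2\}$, $B=\{b_1,b_2\}$, $C=\{c_1,c_2\}$ and $D=\{d_1,d_2\}$ be
disjoint, and let $U$ be their union. We call the five sets
\[
AB,\quad AC,\quad AD,\quad BC,\quad BD
\]
\emph{planes}. The V\'amos matroid is the matroid of rank $4$ on $U$ whose
independent sets are all sets of size at most four other than the planes. Each
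plane is a hyperplane of this matroid. We fix the three bases
\[
I_1:=\{c_1,c_2,d_1,d_2\},\qquad I_2:=\{a_1,a_2,b_1,c_1\},\qquad
I_3:=\{a_1,b_1,b_2,d_1\}.
\]
Bland and Las Vergnas~\cite{BL78} proved that the V\'amos matroid is orientable.

\paragraph{The graphs.}
The graph $H$ has $21$ vertices: the eight elements of $U$, two vertices $w_\Pi$
and $\ell_\Pi$ for each plane $\Pi$, and three vertices $p_1,p_2,p_3$. All pairs
of vertices are adjacent, with the following exceptions:
\begin{enumerate}[(i)]
\item for each plane $\Pi$, the vertex $w_\Pi$ is anticomplete to
$\Pi\cup\{\ell_\Pi\}$;
\item for $i\in\{1,2,3\}$, the vertex $p_i$ is anticomplete to $I_i$.
\end{enumerate}
For $k\geq2$ we put $G_k:=H(\omega)$, where $\omega$ is given by the table
\[
\begin{array}{c|cccccc}
v & u\in U & w_\Pi & \ell_\Pi & p_1 & p_2 & p_3\\ \hline
\omega(v) & 5k & 5k & k & 21k & 16k & 11k
\end{array}
\]
The number of vertices of $G_k$ is $40k+25k+5k+48k=118k$.

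\begin{prop}\label{p:upper}
$\lambda(G_k)\leq97k$.
\end{prop}

\begin{proof}
Let $V$ be the vertex set of $G_k$. Suppose that $G_k$ has a valid representation
with $r(V)<21k$. For a set $S$ of vertices of $H$ we abbreviate
$r(\pi^{-1}(S))$ to $r(S)$.

We first apply Lemma~\ref{l:anticomplete} to $P=\pi^{-1}(I_i)$ and $Q=V_{p_i}$
for $i=1,2,3$, in this order. Its first assumption holds, as $|P|+|Q|\geq31k$.
For the second one we check that $r(I_i)+\omega(p_i)\geq21k$.
\begin{itemize}
\item For $i=1$ this is clear. The lemma gives $r(I_1)=20k$.
\item Since $c_1\in I_1\cap I_2$, we now know that $r(I_2)\geq5k$. This suffices
for $i=2$, and we get $r(I_2)=20k$.
\item Since $a_1,b_1\in I_2\cap I_3$, we now know that $r(I_3)\geq10k$. This
suffices for $i=3$, and we get $r(I_3)=20k$.
\end{itemize}
We have $A\subseteq I_2\subseteq ABC$, $B\subseteq I_3\subseteq ABD$ and
$I_1=CD$. Consequently,
\begin{equation}\label{e:left}
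r(A)+r(B)+r(ABC)+r(ABD)+r(CD)\geq10k+10k+20k+20k+20k=80k .
\end{equation}

Next, for a plane $\Pi$, we apply Lemma~\ref{l:anticomplete} to $P=V_{w_\Pi}$ and
$Q=\pi^{-1}(\Pi\cup\{\ell_\Pi\})$. Both assumptions hold, as $|P|=5k$ and
$|Q|=21k$. We obtain
\[
r(\Pi)\leq r(Q)\leq r(V)-5k<16k .
\]
Thus the sum of $r(\Pi)$ over the five planes is less than $80k$. Together
with~\eqref{e:left}, this contradicts Theorem~\ref{t:ingleton}. Hence every valid
representation has codimension at least $21k$.
\end{proof}

For the lower bound we define an oriented matroid $\Nc_0$ of rank $4$ on the
vertices of $H$. Take an orientation of the V\'amos matroid. Using
Theorem~\ref{t:lex}, add an element that lies in the closure of no plane. Replace
this element with five parallel copies, and name them $w_\Pi$. Finally, add the
eight elements $\ell_\Pi$ and $p_i$ as loops.

\begin{lemma}\label{l:circuits}
Every nonempty union of circuits of the underlying matroid of $\Nc_0$ is
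connected in $H$.
\end{lemma}

\begin{proof}
Suppose that such a union $S$ is not connected. The vertex set of $H$ splits into
two cliques. The first consists of $U$ and the vertices $\ell_\Pi$, and the
second consists of the vertices $w_\Pi$ and $p_i$. Let $P$ and $Q$ be the
intersections of $S$ with the first and the second clique, respectively. Then $P$
and $Q$ are nonempty and anticomplete.

We claim that a circuit $Z\subseteq S$ meeting $Q$ is either a loop $\{p_i\}$ or
a parallel pair $\{w_\Pi,w_{\Pi'}\}$. If it is neither, then $Z\cap Q$ consists
of a single element $w_\Pi$, and this element lies in the closure of $P$. But
$w_\Pi\in Q$ forces $P\subseteq\Pi\cup\{\ell_\Pi\}$. As $\ell_\Pi$ is a loop,
$w_\Pi$ would lie in the closure of $\Pi$, contrary to its choice.

By the claim, every circuit in $S$ lies in $P$ or in $Q$. Thus both $P$ and $Q$
contain a circuit. In particular, $P$ is not a subset of any $I_i$, so $Q$
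contains no $p_i$. Therefore $Q$ contains two elements $w_\Pi$ and $w_{\Pi'}$
with $\Pi\neq\Pi'$. Then $P\subseteq\Pi\cap\Pi'$. This is a set of at most two
elements of $U$, so it is independent, a contradiction.
\end{proof}

\begin{prop}\label{p:lower}
$\lambda'(G_k)\geq98k-17$.
\end{prop}

\begin{proof}
We define an oriented matroid $\Nc$ on the $118k-21$ vertices of $H(\omega-1)$.
In this graph, each of the thirteen nonloops of $\Nc_0$ is replaced with a clique
of size $5k-1$. Split the union of these cliques into $5k-1$ transversals, and
put on each transversal a copy of $\Nc_0$ with its loops deleted. Let $\Nc$ be
the direct sum of these copies, with all remaining vertices added as loops. The
corank of $\Nc$ is
\[
118k-21-4(5k-1)=98k-17 .
\]
The map $\pi$ sends each circuit of $\Nc$ onto a circuit of $\Nc_0$. Hence, for a
nonzero vector $x$ of $\Nc$, the set $\pi(\supp(x))$ is a nonempty union of
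circuits of $\Nc_0$. It is connected by Lemma~\ref{l:circuits}, and
Proposition~\ref{p:balance} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The two bounds are Propositions~\ref{p:upper} and~\ref{p:lower}. For $k=18$ they
read $\lambda(G_{18})\leq1746$ and $\lambda'(G_{18})\geq1747$. The last assertion
follows from $98/97>1.01$.
\end{proof}

\section{On the codimensions $|V|-\lambda$ and $|V|-\lambda'$}\label{s:codim}

We now prove Theorem~\ref{t:codim}. Fix $m\geq5$, and let $t\geq3$ be an integer
that will be chosen large in terms of $m$. In this section $U$ is the disjoint
union of \emph{blocks} $S_1,\dots,S_t$, each of size $m$. A \emph{selection} is a
family of sets $F_{ij}\subseteq S_i\cup S_j$ with $|F_{ij}|=m+2$, one for each
pair $i<j$. A set of real vectors or sign vectors on $U$ \emph{avoids} a
selection if it has no nonzero member $x$ with $\supp_+(x)\subseteq F_{ij}$ for
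some $i<j$.

\begin{prop}\label{p:flexible}
For every selection there is an oriented matroid of rank $m+3$ on $U$ whose set
of vectors avoids it.
\end{prop}

\begin{proof}
Let $\gamma(s):=(1,s,s^2,s^3,s^4)$. To each $e\in S_i$ we assign a vector
\[
u_e:=\bigl(\alpha_e\gamma(2i)+\beta_e\gamma(2i+1),\,y_e\bigr)
\in\R^5\times\R^{m-2}.
\]
Here $\alpha_e,\beta_e>0$, and all the numbers $\alpha_e,\beta_e$ together with
the coordinates of all the $y_e$ are algebraically independent over
$\mathbb{Q}$. The polynomial $(s-2i)(s-2i-1)(s-2j)(s-2j-1)$ is positive at all
integers other than its roots. Its coefficients therefore define a linear form
$f_{ij}$ with $f_{ij}(u_e)=0$ for $e\in S_i\cup S_j$ and $f_{ij}(u_e)>0$ for all
other $e$.

We claim that the vectors indexed by an $(m+3)$-set $J$ form a basis whenever $J$
meets at least three blocks. Such a set contains five elements with at most two
in each block. This is clear if $J$ meets at least four blocks. If it meets
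exactly three, then it meets two of them in at least two elements each, as
otherwise $|J|\leq m+2$. Specialize the parameters so that these five vectors
become $(\gamma(s),0)$ for five distinct values of $s$, and the other $m-2$
vectors become the standard basis of $\R^{m-2}$. The determinant is then nonzero.
Thus it is a nonzero integer polynomial in the parameters, and the claim follows.
As a consequence, any $m+2$ of the vectors indexed by $S_i\cup S_j$ are linearly
independent, since we may add an element of a third block.

For each pair $i<j$ we define a separate configuration $u^{ij}$. It arises from
$u$ by moving the vectors indexed by $(S_i\cup S_j)\setminus F_{ij}$ into the
open half-space $f_{ij}>0$. We make the displacements so small that no nonzero
maximal minor changes its sign, and otherwise generic. Then all maximal minors of
$u^{ij}$ indexed by subsets of $S_i\cup S_j$ are nonzero. Indeed, such a subset
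contains a moved element, and its other $m+2$ vectors were independent before the
move. So the minor is a nonzero polynomial in the displacements.

Now define $\varphi$ on the $(m+3)$-tuples $J$ of distinct elements. If $J$ meets
at least three blocks, let $\varphi(J)$ be the sign of its determinant in $u$.
Otherwise $J$ lies in $S_i\cup S_j$ for a unique pair $i<j$, and we let
$\varphi(J)$ be the sign of its determinant in $u^{ij}$. The map $\varphi$ is
alternating and nowhere zero. A set $T$ of $m+1$ elements lies in at most one of
the unions $S_i\cup S_j$. Therefore, on the tuples containing $T$, the map
$\varphi$ agrees with the signs of the determinants of a single real
configuration. This configuration is $u^{ij}$ if $T\subseteq S_i\cup S_j$, and it
is $u$ if there is no such pair. Hence all three-term Grassmann--Pl\"ucker
conditions hold, and $\varphi$ defines a uniform oriented matroid $\M$ of rank
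$m+3$.

In $u^{ij}$, the vectors indexed by $F_{ij}$ span the kernel of $f_{ij}$, and
$f_{ij}$ is positive on all other vectors. On the tuples containing $F_{ij}$, the
map $\varphi$ is given by $u^{ij}$. So $\M$ has a cocircuit that is zero on
$F_{ij}$ and positive elsewhere. Let $x$ be a vector of $\M$ with
$\supp_+(x)\subseteq F_{ij}$. Orthogonality to this cocircuit gives
$\supp(x)\subseteq F_{ij}$. Since $F_{ij}$ is independent, $x=0$.
\end{proof}

\begin{prop}\label{p:rigid}
If $t$ is sufficiently large, then some selection is avoided by no subspace of
$\R^U$ of codimension less than $2m$.
\end{prop}

\begin{proof}
Choose the sets $F_{ij}$ independently and uniformly at random. Fix a subspace
$Y\subseteq\R^U$ of codimension less than $2m$. For each pair $i<j$ it contains a
nonzero vector supported in $S_i\cup S_j$. After changing its sign if necessary,
this vector has at most $m$ positive entries. So at least one of the at most
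$4^m$ candidates for $F_{ij}$ contains its positive support. It follows that $Y$
avoids the selection with probability at most $(1-4^{-m})^{\binom t2}$.

Which selections $Y$ avoids depends only on the sign patterns of its vectors.
Write $Y$ as the kernel of a matrix of full row rank. These patterns are then
determined by the number of rows and the signs of the maximal minors. By the
theorem of Pollack and Roy~\cite{PR93}, any $s$ real polynomials of degree at
most $\delta$ in $N$ variables have at most $(c\delta s)^N$ sign patterns in
$\{+,0,-\}^s$, where $c$ is an absolute constant. Here $s\leq(mt)^{2m}$,
$\delta\leq2m$ and $N\leq2m^2t$. For fixed $m$ we therefore have to consider only
$\exp(O(t\log t))$ subspaces $Y$. The union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:codim}]
Take a selection from Proposition~\ref{p:rigid}. Let $W$ be the disjoint union of
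new sets $W_{ij}$ of size $2m$, one for each pair $i<j$. Let $G$ be the graph on
$V:=U\cup W$ whose nonedges are exactly the pairs between $F_{ij}$ and $W_{ij}$
for $i<j$. Note that $U$ and $W$ are cliques.

Let $\M$ be the oriented matroid from Proposition~\ref{p:flexible}. Let $\M'$ be
the oriented matroid of rank one on $W$ whose vectors are the sign patterns of
the real vectors with sum zero. In both of them, every nonzero vector has a
positive entry. The same is then true for a nonzero vector $(x,x')$ of
$\M\oplus\M'$. If its positive support were disconnected, then $\supp_+(x)$ and
$\supp_+(x')$ would be nonempty and anticomplete. This would give
$\supp_+(x)\subseteq F_{ij}$ for some pair, which is excluded. The rank of
$\M\oplus\M'$ is $m+4$, so $\lambda'(G)\geq|V|-m-4$.

Now suppose that $X$ is a valid representation of $G$ of codimension less than
$2m$. Then $X_U$ has codimension less than $2m$ in $\R^U$. By the choice of the
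selection, there is a nonzero $x\in X_U$ with $\supp_+(x)\subseteq F_{ij}$ for
some pair. Since $|W_{ij}|=2m$, there is also a nonzero $x'\in X_{W_{ij}}$. Both
vectors have positive entries, as $X$ is valid. Thus $\supp_+(x+x')$ is the union
of two nonempty anticomplete sets, a contradiction. Hence
$\lambda(G)\leq|V|-2m$.
\end{proof}

\section{On the growth of $\lambda$ in sparse graphs}\label{s:linear}

\paragraph{Expanders.}
Since $2\sqrt{99}<20$, Friedman's theorem~\cite{Fri08} (see also~\cite{Bor20})
gives for every sufficiently large $n$ a simple $100$-regular graph $R$ on $n$
vertices whose adjacency eigenvalues, apart from one eigenvalue $100$, lie in
$[-20,20]$. In particular, $R$ is connected. For sets $S,T$ of vertices, let
$e(S,T)$ be the number of adjacent ordered pairs in $S\times T$. The expander
mixing lemma~\cite[Lem.~2.5]{HLW06} states that
\begin{equation}\label{e:mixing}
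\Bigl|e(S,T)-\frac{100\,|S|\,|T|}{n}\Bigr|\leq20\sqrt{|S|\,|T|}.
\end{equation}

\begin{lemma}\label{l:expander}
The vertex set of every nonempty subgraph of $R$ of minimum degree at least $41$
is connected in $R$.
\end{lemma}

\begin{proof}
If $S$ is the vertex set of a component of the subgraph, then
$e(S,S)\geq41|S|$. By~\eqref{e:mixing} this implies $100|S|/n\geq21$. For two
distinct components $S$ and $T$, inequality~\eqref{e:mixing} now gives
$e(S,T)\geq(21-20)\sqrt{|S|\,|T|}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Let $G$ be the blow-up of $R$ in which every clique has size $100$. It is
connected and regular of degree $99+100^2=10099$. For each vertex $v$ of $R$,
write $V_v=\{(v,1),\dots,(v,100)\}$ and list the edges of $R$ at $v$ as
$e_{v,1},\dots,e_{v,100}$.

Let $Y$ be the space of all $y\in\R^{E(R)}$ that satisfy
\begin{equation}\label{e:checks}
\sum_{i=1}^{100}i^s\,y(e_{v,i})=0
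\qquad\text{for all }v\in V(R)\text{ and }s\in\{0,\dots,39\}.
\end{equation}
Then $\dim Y\geq50n-40n=10n$. To $y\in Y$ we assign the vector $x$ on the
vertices of $G$ given by $x_{(v,i)}:=y(e_{v,i})$. This is an injective linear
map, and we claim that its image is a valid representation.

Let $y\neq0$. Let $R_y$ be the subgraph of $R$ formed by the edges on which $y$
is nonzero, together with their endpoints. Any $40$ columns of the matrix $(i^s)$
form an invertible Vandermonde matrix. Hence~\eqref{e:checks} implies that $R_y$
has minimum degree at least $41$. By Lemma~\ref{l:expander}, the set $V(R_y)$ is
connected in $R$. The equation with $s=0$ shows that $x$ has a positive entry in
$V_v$ for every $v\in V(R_y)$, while $x$ vanishes on all other cliques. Thus
$\pi(\supp_+(x))=V(R_y)$, and $\supp_+(x)$ is connected by
Observation~\ref{o:blowup}. Therefore $\lambda(G)\geq10n$.

The graph $G$ has $504950\,n$ edges. Pendavingh~\cite[Thm.~5]{Pen98} proved that
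a connected graph other than $K_{3,3}$ has at least $\binom{\mu+1}{2}$ edges.
Hence $\mu(G)=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:surfaces}]
The upper bound is S\'evennec's theorem. For the lower bound, take the largest
$n$ such that $q:=504950\,n$ satisfies $2q+1\leq2-\chi(\Sigma)$. Then
$n=\Omega(|\chi(\Sigma)|)$. Let $G$ be the graph from Theorem~\ref{t:linear}. It
has $q$ edges, so it has a piecewise linear embedding in the sphere with $q$
handles. By the classification of surfaces, $\Sigma$ is a connected sum of this
surface and another closed surface. Hence $\Sigma$ has a triangulation whose
graph $G'$ contains a subdivision of $G$. Minor monotonicity~\cite{HLS95} gives a
valid representation $X$ of $G'$ of dimension at least $10n$.

Extend each $x\in X$ to a function $f$ on $\Sigma$ that is affine on every
triangle. Suppose that $x\neq0$. A point of $\{f>0\}$ lies in a closed triangle
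with a positive vertex, and $f$ is positive on the segment from the point to this
vertex. It is also positive on every edge with two positive endpoints. Since
$\supp_+(x)$ is connected in $G'$, the set $\{f>0\}$ is nonempty and connected.
The same argument applies to $-f$. Thus $d(\Sigma)\geq10n$.
\end{proof}

\end{document}
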